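\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Norris's problem on universal covers:\\
A short proof of the lower bound for the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n)$ be the least depth such that the rooted universal covers of two connected
graphs with at most $n$ vertices are isomorphic whenever they agree to that depth.
Krebs and Verbitsky answered a question of Norris by proving that
$T(n)\ge 2n-16\sqrt n$. Their argument goes through a reconstruction lemma for trees,
color refinement, and a pebble game. We give a short proof that uses only
the definition of the universal cover and yields $T(n)>2n-8\sqrt n$.
Our graphs are chains of hexagons, and the proof rests on the fact that a
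non-backtracking walk cannot tell a hexagon and a triangle from a 9-cycle.

By a separate argument we show that the square-root term cannot be avoided.
Thus $T(n)=2n-\Theta(\sqrt n)$.
\end{abstract}

\section{Introduction}

The non-backtracking walks that start at a vertex $x$ of a connected graph $G$ form a rooted
tree $U_x(G)$, the \emph{universal cover} of $G$. If $G$ is a network of anonymous
processors, then the truncation $U^i_x(G)$ of this tree at depth $i$ describes what $x$ can
learn in $i$ rounds of communication \cite{Angluin}. It is therefore natural to ask how deep
one has to look in order to know the whole tree. Denote by $T(n)$ the least $i$ for which
$U^i_x(G)\cong U^i_y(H)$ implies $U_x(G)\cong U_y(H)$ whenever $G$ and $H$ have at most $n$
vertices.

Norris \cite{Norris} proved that depth $n-1$ suffices if $G=H$, and asked whether depth $n$
suffices in general. The easy upper bound is $2n-1$. The main theorem of Krebs and
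Verbitsky \cite[Theorem 3.2]{KV} says that this bound is asymptotically right:
there are $n$-vertex graphs with non-isomorphic rooted universal covers that agree to depth
$2n-16\sqrt n$. We give a direct proof of their theorem, with $8$ in place of $16$.

\smallskip

\noindent
{\bf Relation to the original proof.}
In \cite{KV} the problem is translated twice. A reconstruction lemma for rooted trees leads
from truncated covers to color refinement, and color refinement is then expressed as a counting
bisimulation game. Strategies for both players are constructed on graphs with
$\Theta(\sqrt n)$ types of vertices. This settles the case $n=2t^2+13t+6$, and the other values
of $n$ are treated by padding.

We keep the overall shape of their example: a long chain of blocks with a single leaf at
one end and one of two heads at the other, where a long path is stretched out in one
head and folded back in the other. The idea of separating the two graphs by
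the eccentricity of the leaf is also theirs \cite[Remark 3.5 and Section 4]{KV}.
What changes is the blocks and the analysis. Our blocks are plain cycles with a path
attached at every third vertex. The choices open to a non-backtracking walk then follow a two-line
rule that does not mention the lengths of the cycles, and the isomorphism of the truncated
covers can be read off from this rule. Neither translation is needed, and there are no strategies
or vertex types. One construction serves all $n\ge16$. It also serves
port-numbered graphs, for which \cite{KV} uses a second family.

\smallskip

\noindent
{\bf Relation to color refinement.}
One might hope for a still simpler example, with a bounded number of blocks and depth
$2n-O(1)$. We show that there is none, because $T(n)<2n-\sqrt n/20$. We have not found this
bound in the literature. Its proof uses color refinement, and the lower bound does not
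depend on it.

\smallskip

\noindent
{\bf Related work.}
If loops are allowed, then paths modified at one end already give
bounds of the form $2n-O(1)$; see Boldi and Vigna \cite{BV} for fibrations of directed
multigraphs, and Di Luna and Viglietta \cite{DV} for anonymous networks.
The mechanism, a round trip between the two ends of the graph, is the same in \cite{BV},
in \cite{KV}, and here. Kiefer and McKay \cite{KM} construct, for every $n\ge10$, a single
$n$-vertex graph on which color refinement takes at least $n-2$ rounds.
Kiefer and de Mel \cite{KdM} classify the graphs of maximum degree at most 4 that take $n-1$ rounds.
Those constructions concern the threshold $n$ for one graph rather than the threshold $2n$ for two.

\smallskip

\noindent
{\bf Organization of the paper.}
Section \ref{s:covers} contains the definitions. The lower bound is proved in
Section \ref{s:Norris} (Theorem \ref{thm:lower}), and a reader who wants only the
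Krebs--Verbitsky theorem can stop there. Section \ref{s:upper} proves the upper bound
(Theorem \ref{thm:upper}). Section \ref{s:open} gives a consequence for counting logic and two questions.

\section{Universal covers}\label{s:covers}

Graphs are simple, undirected, uncolored, and connected. Apart from universal covers, they are
finite. We write $N(v)$ for the set of neighbors of $v$. A \emph{leaf} is a vertex of degree~1.

A walk $(x_0,\ldots,x_k)$ is \emph{non-backtracking} if $x_{j+1}\ne x_{j-1}$ for $0<j<k$.
The vertices of the tree $U_x(G)$ are the non-backtracking walks in $G$ with $x_0=x$. The root is
$(x)$, and the children of a walk are its extensions by one step. The walks of length at most $i$
form $U^i_x(G)$. The symbol $\cong$ stands for isomorphism of rooted trees.

For a graph $F$ that has a leaf, let $e(F)$ be the largest distance from a vertex of $F$ to
its nearest leaf.

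\begin{lemma}\label{lem:leaf}
If $G$ has a leaf, then $e(U_x(G))=e(G)$ for every vertex $x$.
\end{lemma}

\begin{proof}
The map taking each walk to its last vertex is onto $G$ and is bijective on neighborhoods.
Hence it preserves degrees, a walk to a leaf of $U_x(G)$ projects to a walk to a leaf of $G$,
and a walk to a leaf of $G$ can be lifted from any preimage of its first vertex.
So the map preserves the distance to the nearest leaf.
\end{proof}

\section{Norris's problem}\label{s:Norris}

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there are graphs $G$ and $H$ with exactly $n$ vertices each, and vertices
$x\in V(G)$ and $y\in V(H)$, such that $U^i_x(G)\cong U^i_y(H)$ for all $i\le 2n-8\sqrt n$,
but $U_x(G)\not\cong U_y(H)$.
\end{theorem}

The condition $n\ge3$ is necessary, since there is only one rooted graph of order 1 and one of order~2.

A \emph{ring} is a cycle of length 3, 6, or 9 in which every third vertex is called a
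\emph{junction}. The junctions cut a ring into \emph{arcs} of length 3. A triangle is one
arc with both ends at the same junction. Fix integers $p,s,t\ge1$. A \emph{link} is a path of
length $s$, with new inner vertices, that joins two junctions.

Both graphs begin with a path of length $p$ from a leaf $x=y$ to a junction $a$.
From $a$ they continue with $t$ repetitions of a hexagon followed by a link, and so arrive
at a junction $z$. They end with different \emph{heads} (see Fig.~\ref{fig:GH}):
\begin{itemize}
\item in $G$, the junction $z$ lies on a hexagon whose other junction is linked to a triangle;
\item in $H$, the junction $z$ lies on a 9-cycle whose other two junctions are linked to each other.
\end{itemize}
Each head has nine ring vertices and one link. Hence both graphs have
\begin{equation}\label{eq:n}
n=p+3+(t+1)(s+5)
\end{equation}
vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,
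  vtx/.style={circle,draw,fill=white,inner sep=1.2pt},
  jct/.style={circle,draw,fill=black,inner sep=1.7pt},
  lnk/.style={line width=1.8pt}]
\newcommand{\drawring}[3]{
  \foreach \q in {1,...,#3}
    {\draw[shift={(#1,0)}] ({180+360*\q/#3-360/#3}:#2) -- ({180+360*\q/#3}:#2);}
  \foreach \q in {1,...,#3}
    {\path (#1,0) ++({180+360*\q/#3}:#2) node[vtx] {};}}
\newcommand{\drawchain}{
  \draw[dashed] (0,0) -- node[above] {$p$} (1.5,0);
  \draw[lnk] (2.9,0) -- node[above] {$s$} (4.7,0);
  \draw[lnk] (6.1,0) -- node[above] {$s$} (7.9,0);
  \drawring{2.2}{.7}{6}
  \drawring{5.4}{.7}{6}
  \node[vtx] at (0,0) {};
  \foreach \q in {1.5,2.9,4.7,6.1,7.9} {\node[jct] at (\q,0) {};}
  \node at (0,-.35) {$x$};
  \node at (1.35,-.35) {$a$};
  \node at (7.7,-.35) {$z$};}
\begin{scope}
  \node at (-.9,0) {$G$};
  \draw[lnk] (9.3,0) -- node[above] {$s$} (11.1,0);
  \drawring{8.6}{.7}{6}
  \drawring{11.6}{.5}{3}
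  \drawchain
  \node[jct] at (9.3,0) {};
  \node[jct] at (11.1,0) {};
\end{scope}
\begin{scope}[yshift=-2.2cm]
  \node at (-.9,0) {$H$};
  \draw[lnk] (9.25,.78) .. controls (11.3,1.3) and (11.3,-1.3) .. (9.25,-.78);
  \node at (11.1,0) {$s$};
  \drawring{8.8}{.9}{9}
  \drawchain
  \node[jct] at (9.25,.78) {};
  \node[jct] at (9.25,-.78) {};
\end{scope}
\end{tikzpicture}
\caption{The two graphs for $t=2$. Junctions are black and links are bold.}
\label{fig:GH}
\end{figure}

The proof uses two properties of the construction.
\begin{description}
\item[(A)]
The graphs coincide outside their heads, and a head can be entered only through $z$.
The distance from $z$ to $a$ is $d=t(s+3)$, and the distance from $z$ to $x$ is $p+d$.
\item[(B)]
Inner vertices of arcs and links have degree 2. At every junction other than $a$,
one end of a link meets two ends of arcs. Hence a non-backtracking walk has no choice inside an
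arc or a link, and at these junctions it obeys the same rule in both graphs:
\begin{center}
\emph{after a link there are two ways to continue, both along arcs;}\\
\emph{after an arc there are two ways, one along an arc and one along a link.}
\end{center}
\end{description}

\begin{lemma}\label{lem:GH}\mbox{}
\begin{enumerate}
\item[\bf 1.] $U^{p+2d}_x(G)\cong U^{p+2d}_x(H)$.
\item[\bf 2.] $e(G)>e(H)$, and hence $U_x(G)\not\cong U_x(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.}
Consider the non-backtracking walks from $x$ that avoid $z$, except possibly as their last vertex.
By (A), they form the same tree in $G$ and in $H$. Each of the two covers is obtained from this
tree by attaching, below every walk $\omega$ that ends at $z$, the tree of continuations of $\omega$.
Since $\omega$ has length at least $p+d$, it is enough to show that its trees of continuations
in $G$ and in $H$ agree to depth $d$.

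The walk $\omega$ has just completed a link, and it needs at least $d$ more steps to reach $a$.
Its next $d$ steps are therefore governed by the rule in (B). This rule, together with the
lengths $3$ and $s$ of arcs and links, determines the tree of continuations to depth $d$
without reference to the graph.

\smallskip

{\bf 2.}
The only leaf of either graph is $x$. The head of $G$ has a vertex at distance $3+s+1$ from $z$,
while all vertices in the head of $H$ are within distance $3+s$ of $z$. The vertices outside the
heads are closer to $x$ than $z$ is. So $e(G)>e(H)$, and Lemma \ref{lem:leaf} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $n<16$, then $2n-8\sqrt n<0$, and we can take an end vertex and an inner vertex of the
$n$-vertex path. Let $n\ge16$. Put $s=\lfloor\sqrt n\rfloor-3$ and divide $n-3$ by $s+5$ to obtain
\eqref{eq:n} with $1\le p\le s+5$. We have $t\ge1$ because $n-4\ge2(s+5)$, and
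$t+1<\sqrt n-1$ because $s+5>\sqrt n+1$. Thus the depth in Lemma \ref{lem:GH} satisfies
\[
2n-(p+2d)=p+2s+4t+16<7\sqrt n+4\le 8\sqrt n. \qedhere
\]
\end{proof}

\begin{remark}
The same graphs give depth $2n-O(\sqrt n)$ when they carry an orientation or a port numbering,
which the covers inherit and isomorphisms must respect. Choose a cyclic direction on each ring.
In the oriented case, take $s$ even, orient each ring in its direction, and orient each link from
both ends towards the middle. In the port-numbered case, take $s$ odd. On a ring, let ports 1 and 2
lead forward and backward. Inside a link, let port 1 lead towards the nearer end.
Outside the heads, make all choices identically in $G$ and $H$.

A link now looks the same from both ends. It is followed by a forward arc or a backward arc,
and an arc is followed by a link or by an arc in the same direction. With this form of the rule,
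the proof of Lemma \ref{lem:GH} is unchanged. For large $n$, increasing $s$ by 1 to adjust its parity
adds at most 3 to the bound $7\sqrt n+4$.
\end{remark}

\section{Color refinement and the upper bound}\label{s:upper}

\subsection{Basic definitions and facts}

\emph{Color refinement} defines equivalence relations $\sim_i$ on the disjoint union of $V(G)$ and
$V(H)$. All vertices are $\sim_0$-equivalent, and $u\sim_{i+1}v$ if some bijection from $N(u)$ to $N(v)$
takes every vertex to a $\sim_i$-equivalent one. By induction, each relation refines the
preceding one. Once two consecutive relations are equal, all later ones are equal to them, and this
also holds for the restrictions to $G$ or to $H$. We write $U_u$ for the cover rooted at $u$ of the
graph containing $u$. The next lemma is known (see \cite{Angluin} and
\cite[Lemmas 2.6 and 2.7]{KV}); we include a proof for completeness.

\begin{lemma}\label{lem:cr}\mbox{}
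\begin{enumerate}
\item[\bf 1.] $u\sim_i v$ if and only if $U^i_u\cong U^i_v$.
\item[\bf 2.] $T(n)\le 2n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.}
In $U^i_u$, the ball of radius $i-1$ around a child $(u,u')$ of the root is a copy of $U^{i-1}_{u'}$.
The ``if'' part follows by induction on $i$. Conversely, let $u\sim_i v$. We match the walks level
by level so that matched walks of length $j$ have $\sim_{i-j}$-equivalent last vertices. For $j<i$,
these two vertices have equally many neighbors in each class of $\sim_{i-j-1}$. The next-to-last
vertices, if any, lie in the same class. After deleting them we can therefore match the remaining
neighbors, that is, the children of the two walks.

{\bf 2.}
On at most $2n$ vertices, $\sim_{2n-1}$ equals $\sim_{2n}$. If $u\sim_{2n-1}v$, the same
matching can be continued forever, with $\sim_{2n-1}$ used at every level.
\end{proof}

\subsection{Graphs that are almost paths}

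Given an integer $m\ge1$, call a vertex $v$ \emph{plain} if all vertices within distance $2m$ of $v$
have degree 2. This depends only on $U^{2m+1}_v$. So for $i>2m$ the relation $\sim_i$ separates
the plain vertices from the others.

\begin{lemma}\label{lem:end}
Let $n\ge10m^2$. Let $F$ be a graph with at most $n$ vertices, and let $w$ be at distance at least
$n-m$ from some vertex of $F$. Then there is a ball $B$ around $w$, of radius $\rho>m$, such that
$|B|\le5m^2$, the ball contains exactly one plain vertex $c$, and $c$ is the only vertex at distance
$\rho$ from~$w$.
\end{lemma}

\begin{proof}
Let $L_j$ be the layer of vertices at distance $j$ from $w$. At least $n-m+1$ layers are non-empty,
so the sum of $|L_j|-1$ over the non-empty layers is at most $m-1$. In particular, fewer than $m$
layers have more than one vertex.

Split the first $m(4m+3)$ layers into $m$ groups of $4m+3$ consecutive layers. One group consists of
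singletons, and its middle vertex is plain. Let $c$ be a plain vertex nearest to $w$, let $\rho$ be
its distance from $w$, and put $B=L_0\cup\dots\cup L_\rho$. Then $\rho\le4m^2+m-2$ and
$|B|\le\rho+m\le5m^2$.

Suppose that $\rho\le m$. Then all vertices within distance $m$ of $w$ have degree 2. As $F$ is not a
cycle of length at most $2m$, each of $L_1,\ldots,L_m$ has two vertices, which is impossible.
Hence $\rho>m$.

Finally, some layer $L_j$ with $\rho-m<j\le\rho$ is a singleton. Its vertex lies on a shortest path
from $w$ to $c$, within distance $m$ of $c$. So it has degree 2, with one neighbor in $L_{j-1}$.
If $j<\rho$, it follows that $L_{j+1}$ is a singleton too. Repeating this step gives $L_\rho=\{c\}$.
\end{proof}

\subsection{The square-root term is necessary}

\begin{theorem}\label{thm:upper}
$T(n)<2n-\sqrt n/20$ for all $n\ge3$.
\end{theorem}

\begin{proof}
Write $T(n)=2n-k$, where $k\ge1$, and suppose that $n\ge400k^2$. Put $r=2n-k-1$.
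By Lemma \ref{lem:cr}, there are graphs $G$ and $H$ with at most $n$ vertices each, and vertices
$x\in V(G)$ and $y\in V(H)$, such that $x\sim_r y$ but $x\not\sim_{r+1}y$. Thus
$\sim_0,\ldots,\sim_{r+1}$ are all different, and $\sim_i$ has more than $i$ classes for $i\le r$.
By the definition of the relations, every walk $x=x_0,\ldots,x_l$ with $l<n$ has a \emph{mirror}, a walk
$y=y_0,\ldots,y_l$ such that
\begin{equation}\label{eq:mirror}
x_j\sim_{r-j}y_j,\quad\text{and in particular}\quad x_j\sim_{n-k}y_j,\qquad\text{for all }j\le l.
\end{equation}
The same holds with $G$ and $H$ interchanged.

\smallskip

\emph{Step 1: some vertex $w$ of $G$ is not $\sim_n$-equivalent to any vertex of $H$.}
The relations $\sim_{n-1}$ and $\sim_n$ agree on $G$ and on $H$, but not on the union.
So there are $w\in V(G)$ and $v\in V(H)$ with $w\sim_{n-1}v$ and $w\not\sim_n v$. If we had
$w\sim_n v'$ for some $v'\in V(H)$, then $v'\sim_{n-1}v$, hence $v'\sim_n v$, and so $w\sim_n v$,
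a contradiction.

By \eqref{eq:mirror}, the distance from $x$ to $w$ is at least $n-k$. By symmetry, $H$ has a vertex
at distance at least $n-k$ from $y$. (This step is a form of the bound ``$n$ plus the diameter''
of \cite{BV}.) Fix a shortest path $x_0,\ldots,x_l$ from $x$ to $w$ and a mirror
$y_0,\ldots,y_l$, and put $w'=y_l$. We will reach a contradiction by showing that $w\sim_n w'$.

\smallskip

\emph{Step 2: the distance from $y$ to $w'$ exceeds $n-6k$.}
Mirroring shortest paths of $H$ shows that $G$ meets every class of $\sim_{n-k}$, and there are more
than $n-k$ classes. Our path misses fewer than $k$ vertices of $G$, so it meets more than $n-2k$
classes. So does its mirror, which therefore misses fewer than $2k$ vertices of $H$. At least $2k$
vertices of $H$ are at distance more than $n-3k$ from $y$, so some $y_j$ is among them.
Then $j>n-3k$, and fewer than $3k$ steps lead from $y_j$ to $w'$.

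\smallskip

Put $m=6k$. Lemma \ref{lem:end} now applies to $w$ in $G$ and to $w'$ in $H$.
It gives balls $B$ and $B'$ with plain vertices $c$ and $c'$. Let $\rho$ be the radius of $B$.

\smallskip

\emph{Step 3: $c\sim_n c'$.}
Read backwards from $w$, our path first meets a plain vertex at $c=x_{l-\rho}$.
By \eqref{eq:mirror}, the mirror read backwards first meets a plain vertex at $y_{l-\rho}$.
A walk from $w'$ can leave $B'$ only through $c'$, so $y_{l-\rho}=c'$.
Since $r-(l-\rho)\ge n-k+\rho>n$, the claim follows from \eqref{eq:mirror}.

\smallskip

\emph{Step 4: $w\sim_n w'$.}
The set $S=B\cup B'$ has at most $10m^2$ elements. Hence $\sim_j$ and $\sim_{j+1}$ agree on $S$
for some $j$ with $2m<j\le 2m+10m^2\le n-k$. Suppose that $\sim_{i-1}$ and $\sim_i$ agree on $S$,
where $j<i<n$, and let $u,v\in S$ satisfy $u\sim_i v$. If $u$ and $v$ are plain, then they lie in
$\{c,c'\}$, and $u\sim_{i+1}v$ by Step 3. Otherwise neither is plain, and all their neighbors lie in $S$.
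A bijection from $N(u)$ to $N(v)$ that respects $\sim_{i-1}$ then respects $\sim_i$, and again
$u\sim_{i+1}v$. By induction, $\sim_j$ and $\sim_n$ agree on $S$. As $w\sim_j w'$ by
\eqref{eq:mirror}, we obtain $w\sim_n w'$, contrary to Step~1.
\end{proof}

\section{Comments and questions}\label{s:open}

\noindent{\bf 1.}
The graphs of Section \ref{s:Norris} also give the lower bound of \cite[Theorem 4.6]{KV} for
two-variable counting logic. Let $\phi\colon V(G)\to V(H)$ be a bijection that is the identity outside
the heads and, in the heads, maps junctions to junctions and the inner vertices of the link, in order,
to those of the other link. Then $U^d_v(G)\cong U^d_{\phi(v)}(H)$ for all $v$. For $v$ outside the head,
repeat the proof of Lemma \ref{lem:GH}.1 from $v$. For $v$ in the head, the first $d$ steps follow (B).
Thus every class of $\sim_d$ has equally many vertices in $G$ and $H$, where
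$d=n-(p+s+2t+8)>n-4\sqrt n-3$. On the other hand, $e(G)\ne e(H)$, so by Lemmas \ref{lem:leaf}
and \ref{lem:cr} no class of $\sim_{2n-1}$ meets both graphs. By Immerman and Lander \cite{IL},
the first fact implies that no sentence of this logic of quantifier depth $d$ distinguishes
the graphs, and the second implies that some sentence does.

\smallskip

\noindent{\bf 2.}
Theorems \ref{thm:lower} and \ref{thm:upper} place $(2n-T(n))/\sqrt n$ between $1/20$ and $8$.
We have not optimized either constant. Does this ratio converge, and if so, to what?

\smallskip

\noindent{\bf 3.}
The proof of Theorem \ref{thm:upper} depends on the fact that a depth close to $2n$ forces a
diameter close to $n$. It does not apply to the number of rounds that color refinement needs to
distinguish two unrooted $n$-vertex graphs. For that problem, \cite{KdM} rules out $n-1$ rounds and
reports $n-O(\sqrt n)$ as the best known lower bound. Is a square-root term necessary there as well?

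\end{document}
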